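# Exact Memory-Order Requirements of Chase-Lev Deque

Claude

*Autonomous unpublished manuscript*

**Abstract.** An implementation of Chase-Lev deque in C or C++ must choose a memory order for each access and decide where to put fences. Existing proofs assume sequential consistency, fix one such choice, or establish only safety. We determine exactly which choices are correct. We give seven syntactic conditions and prove that the deque is safe and linearizable if and only if the first three hold in RC11, the first four hold once release sequences are shortened as in C++20, and all seven hold once load buffering is also allowed. The result covers any number of stealers, arbitrary growing and shrinking, and a specification in which EMPTY means that the deque is empty. It implies that the widely used C11 version is linearizable in RC11 but not under load buffering, and it shows how to repair that version. The proofs are on paper and are not mechanized.

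**Keywords:** concurrency, relaxed memory, linearizability, work-stealing, Chase-Lev deque

# 1. Introduction

## 1.1 Background: Memory Orders in Work-stealing

A work-stealing scheduler gives each thread a deque of tasks. The *owner* pushes and pops at the bottom, while *stealers* remove tasks from the top. The design of Chase and Lev [4] does this without locks, using a resizable circular array. Its performance depends on using weak memory orders wherever possible. Choosing them is difficult: Norris and Demsky [14] found a bug in the C11 version published by Lê et al. [12].

## 1.2 Problem: No Characterization of Correct Memory Orders

### Prior Works on Chase-Lev Deque Verification

Choi [5] proved logical atomicity of the growing deque in Iris under sequential consistency (SC). That specification lets pop and steal fail in any state. For relaxed memory, the same work proves safety and leaves functional correctness open. Allain and Scherer [1] recently mechanized a stronger specification, again under SC.

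Lê et al. [12] proved correctness properties of an implementation for ARM and POWER. The closest work to ours is an unrefereed note by Kang [9], which argues linearizability and synchronization for one choice of memory orders in the promising semantics. As we recall it, the note builds a linearization by inserting steals between the owner's calls. We follow that plan.

| | Mechanized | Specification | Relaxed memory | Choices of orders |
|---|---|---|---|---|
| Lê et al. [12] | no | specific properties | ARM, POWER | one |
| Kang [9] | no | linearizability | promising | one |
| Choi [5] | yes | linearizability, failures unconstrained | safety only | one |
| Allain, Scherer [1] | yes | linearizability | no | n/a |
| This paper | no | linearizability | three C/C++ models | all |

### Verification Challenges

Relaxed executions have no global time in which to locate commit points. Under load buffering they cannot even be built step by step, since a stealer may read a value that the owner writes after seeing that stealer's CAS. A converse raises a further difficulty. Each counterexample must remain consistent however strong the rest of the code is made, including by SC fences elsewhere.

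## 1.3 Our Solution: A Complete Characterization

Theorem 4.1 characterizes the correct choices of memory orders and fences in three models. Our contributions are as follows.

- In Section 4, we prove that the conditions imply safety, linearizability and synchronization.
- In Section 5, we prove that violating any one of them breaks safety or linearizability.
- In Section 6, we list the weakest correct versions with two fences and with none, and settle the status of the C11 version.

Sections 2 and 3 present the algorithm and the memory models. Section 7 discusses limitations and related work.

# 2. Background: Chase-Lev Deque

## 2.1 Implementation

The shared locations are `top`, `bot`, `arr` and the array slots. Initially `top` and `bot` are 0, and `arr` points to a nonempty array filled with a junk value ⊥. An array pointer carries its length, and `a[i]` means slot i mod |a|. Indices are unbounded integers. The symbol `(*)` is an arbitrary choice, so every resizing policy is covered.

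```
owner's private variables:  b = 0,  a = the initial array

push(v):
 P0  (entry)
 P1  t := load(top)
     if b - t >= |a| or (*) { resize(t) }
 P2  store(a[b], v)
 P3  b := b+1; store(bot, b)

resize(t):
 G1  a := a fresh array of any length > max(b-t, 0), holding
          the old a[i] at each index t <= i < b and ⊥ elsewhere
 G2  store(arr, a)

pop():
 O1  b := b-1; store(bot, b)
 O2  t := load(top)
     if t < b { v := a[b]; if (*) { resize(t) }; return v }
     if t > b {
 O3      b := b+1; store(bot, b); return EMPTY }
 O4  ok := CAS(top, t, t+1)
     if ok { v := a[b] }; if not ok { v := EMPTY }
 O5  b := b+1; store(bot, b); return v

steal():
 S1  t := load(top)
 S2  b' := load(bot)
     if b' <= t { return EMPTY }
 S3  a' := load(arr)
 S4  v := load(a'[t])
 S5  ok := CAS(top, t, t+1)
     if ok { return v }; return ABORT
```

One thread calls push and pop, and any thread may call steal. Only the owner writes `bot`, `arr` and the slots, so coherence makes its own reads of them return its last write. We therefore treat those reads as private. The writes of G1 are non-atomic, and all other labelled accesses are atomic. Both CASes are strong.

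A pop is *fast* if it takes the branch t < b, and *slow* otherwise. We call O3 and O5 the *restoring stores*.

## 2.2 Annotations

An *annotation* makes two kinds of choice.

- It gives each atomic access a mode appropriate to its kind, from rlx, acq, rel, acq_rel and sc. A CAS has independent modes for success and failure.
- It inserts any fences, of any modes, before or after any statements.

A write or fence is *release* if its mode is rel, acq_rel or sc. A read or fence is *acquire* if its mode is acq, acq_rel or sc.

# 3. Background: C/C++ Memory Models

## 3.1 Executions

We use the definitions of Lahav et al. [11], representing a successful CAS by one *update* event that both reads and writes. An execution is a finite set of events with three relations:

- program order **sb**, in which the initializing writes come first;
- reads-from **rf**;
- modification order **mo**, which is total on the writes to each location.

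A read r is **rb**-before every write other than r that is mo-later than the write r reads from. Let **eco** = (rf ∪ mo ∪ rb)⁺.

Suppose that w is an atomic write, r is an atomic read, and w rf⁺ r. A *source* of w is w itself if it is release, or a release fence sb-before w. A *target* of r is r itself if it is acquire, or an acquire fence sb-after r. Every source of w synchronizes with (**sw**) every target of r. Happens-before is **hb** = (sb ∪ sw)⁺.

With *long release sequences*, a release write to the same location that is sb-before w also counts as a source of w. C++20 removed this clause [3].

## 3.2 Consistency

Write sb≠ for sb between events that are not accesses to the same location, and hb₌ for hb between accesses to the same location. Let

scb = sb ∪ (sb≠ ; hb ; sb≠) ∪ hb₌ ∪ mo ∪ rb.

For sc events x and y, we have x **psc** y in either of two cases.

1. x′ scb y′, where x′ is x, or x is a fence and x hb x′; and y′ is y, or y is a fence and y′ hb y.
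2. Both are fences, and either x hb y or x (hb ; eco ; hb) y.

All our models require the following.

- **Coherence:** hb and hb ; eco are irreflexive.
- **Atomicity:** an update reads from its immediate mo-predecessor.
- **SC:** psc is acyclic.

They differ as shown below. The name RC20 is borrowed from [13], although we retain the SC axiom of [11].

| Model | Long release sequences | sb ∪ rf must be acyclic |
|---|---|---|
| RC11 | yes | yes |
| RC20 | no | yes |
| C20 | no | no |

In particular, C20 allows load buffering and has no axiom against thin-air values.

## 3.3 Basic Rules

For events x sb y, we write:

- rel(x,y) if y is a release write or a release fence lies between x and y;
- acq(x,y) if x is an acquire read or an acquire fence lies between them;
- fence(x,y) if an sc fence lies between them.

Two rules follow, for atomic w, w′, r and r′.

**(Pass)** If x sb w rf⁺ r sb y, with rel(x,w) and acq(r,y), then x hb y.

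**(Cycle)** A cycle r sb w rf⁺ r′ sb w′ rf⁺ r is impossible in RC11 and RC20. It is impossible in C20 if rel(r,w) and acq(r′,w′).

The first is the definition of sw. For the second, (Pass) gives r hb w′, while w′ eco r.

# 4. Verification of Chase-Lev Deque

## 4.1 Specification

A client is any program that touches the deque only through its methods. We consider executions in which every call has returned. This loses nothing. The methods are wait-free, and a pending call can be completed by events that read from mo-last writes and write in mo-last position. Such an event has no outgoing edge, so adding it preserves consistency.

For calls x and y, write x ≺ y if every event of x happens before every event of y. An execution is *correct* if it has the following three properties.

- **Safety.** Every S4 happens after the initialization of the array it reads.
- **Linearizability.** The calls that do not return ABORT have a total order that contains ≺ and is a run of a sequential deque. In this run, push appends at the bottom, pop removes the bottom element, and steal removes the top element. Pop and steal return EMPTY exactly when the deque is empty.
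- **Synchronization.** If a steal removes the element of a push in this run, then P2 of the push happens before S4 of the steal.

An annotation is correct in a model if all consistent executions of all clients are correct.

For labels X and Y, we evaluate rel(X,Y), acq(X,Y) and fence(X,Y) along the shortest control path from X to Y. We use three conventions.

- The path from P0 to O1 runs through a whole push and into a following pop.
- The path from O1 to O4 runs through a fast pop and into a following pop.
- On the path from O4 to O5, the CAS fails. Elsewhere, O4 and S5 denote successful CASes.

Every longer run of the same kind passes through all fences on the shortest path, so it inherits the predicate. The conditions are these.

> **(A1)** fence(O1,O2); or O1 and O2 are sc and S5 is release.
>
> **(A2)** fence(S1,S2); or S1, S2 and S5 are sc.
>
> **(A3)** rel(P2,P3), rel(G1,G2), rel(O1,O4), acq(S2,S3) and acq(S3,S4) all hold.
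>
> **(A4)** rel(P0,O1).
>
> **(A5)** rel(P1,P2) and acq(S4,S5); or acq(P1,P2) and rel(S4,S5).
>
> **(A6)** rel(O2,O3); or acq(O2,O3) and rel(S2,S5).
>
> **(A7)** rel(O4,O5); or acq(O4,O5) and rel(S2,S5).

**Theorem 4.1.** *An annotation is correct*

- *in RC11 if and only if it satisfies (A1)–(A3);*
- *in RC20 if and only if it satisfies (A1)–(A4);*
- *in C20 if and only if it satisfies (A1)–(A7).*

*If a required condition fails, then safety or linearizability fails for a client with at most three threads and five calls, which resizes only when the array is full.*

The rest of this section proves sufficiency. Fix a model, an annotation satisfying its conditions, and a consistent execution.

## 4.2 Definitions and Proof Rules

We write X(x) for the event with label X in the call x.

**The owner's calls.** Let o₁, o₂, … be the pushes and pops in program order. Let t_k be the value that o_k reads at P1 or O2. Let B_k be the value of b after o_k, with B₀ = 0.

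A push o_k has *index* B_{k−1} and increases B by one. A pop o_k has index B_{k−1} − 1. A fast pop decreases B by one, and a slow pop leaves it unchanged.

Each o_k writes to `bot`, and its last such write has value B_k. The only other writes of these calls to `bot` are the O1 of slow pops, with value B_k − 1.

For a steal x, let w(x) be the write that S2(x) reads from. We assign the initial write of `bot` to a fictitious call o₀. On the locations that only the owner writes, mo agrees with sb. "Earlier" and "later" refer to this order.

**The top.** By atomicity, the updates of `top` form a chain c₀, …, c_{N−1}, where c_i changes i to i+1. Let r_i be the call that performs c_i. Coherence gives the following.

**(Top)** If x hb y are reads of `top`, then y reads at least the value that x reads. If x = c_i, then y reads more than i.

In particular, the t_k are nondecreasing. A slow pop of index j reads at least j at O2, and a failing O4 reads more than j. Hence:

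**(Slow)** A slow pop of index j that is not r_i, where 0 ≤ i ≤ j, contains a read of `top` with value greater than i.

It follows that every slow pop o_k has B_k ≤ N.

**Aborts.** If a steal x reads i at S1 and aborts, then r_i exists, and (Top) excludes both x ≺ r_i and r_i ≺ x. Thus a steal aborts only by losing to a concurrent removal. Retrying it gives a linearizable steal without ABORT.

**Proof rules.** The verification uses only coherence, atomicity and six rules, which we prove in Section 4.5.

- **(Arbitrate)** If a fast pop p reads a smaller value of `top` than a steal x reads at S1, then w(x) is O1(p) or later.
- **(Relay)** If r_i is a steal and a steal x reads more than i at S1, then S1(r_i) hb S2(x).
- **(Array)** If S3(x) reads from G2 of a resize, then G1 of that resize happens before S4(x).
- **(Slot)** If r_i is a steal and S4(r_i) reads from P2(o_k), then t_k ≤ i.
- **(Restore)** If r_i is a steal, then w(r_i) is not the restoring store of a pop of index i.
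- **(Publish)** Let r_i be a steal, and let q be a push such that w(r_i) is P3(q) or later. Then all of the owner's calls before q happen before S3(r_i). If q has index i, then P2(q) also happens before S3(r_i).

Safety is immediate from (Array).

## 4.3 Verification of the Returned Values

**Lemma 4.2.** *For each i < N, there is a push o_{u_i} of index i such that B_k > i for all k ≥ u_i. If r_i is a steal, then w(r_i) is P3(o_{u_i}) or later. In all cases, P2(o_{u_i}) hb c_i.*

*Proof.* Let o_k be r_i if r_i is a pop, and the call containing w(r_i) otherwise. Then B_k > i.

A fast pop of index i after o_k would read less than i from `top`. This contradicts (Top) in the first case and (Arbitrate) in the second. So B_l > i for all l ≥ k.

Let u_i ≤ k be least such that B_l > i for all l ≥ u_i. Since B starts at 0 and moves by at most one, o_{u_i} is a push of index i. The last claim follows from program order if r_i is a pop, and from (Publish) otherwise. ∎

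Thus o_{u_i} is the last push of index i, and u₀ < u₁ < ⋯.

**Lemma 4.3.** *A steal r_i returns the argument of o_{u_i}. A pop of index i that does not return EMPTY returns the argument of the last preceding push of index i.*

*Proof.* We first show a preservation property. Once a push has stored v at index i, the owner's array satisfies a[i] = v for as long as every later resize and P2 runs with t ≤ i < b. Such a resize copies index i, and it has room for all of [t,b). Such a P2 has t ≤ i < b < t + |a|, so it writes to a different slot.

Let o_m be a pop of index i that does not return EMPTY. Then 0 ≤ t_m ≤ i. Between the last preceding push of index i and o_m, the value of B stays above i and every t_l is at most t_m. Preservation gives the second claim.

Now let r_i be a steal, and let S4(r_i) read from z. By (Publish), P2(o_{u_i}) hb S3(r_i). Hence r_i uses the array that this P2 wrote into, or a later array. By coherence, z is that P2 or is sb-after it. In the first case we are done.

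Otherwise z lies in a call o_l with l > u_i. If z is a P2, then t_l ≤ i by (Slot). If z belongs to a G1, then (Array) shows that the call's read of `top` happens before c_i, so t_l ≤ i by (Top). Together with Lemma 4.2, this shows that preservation applies up to and including z. As z writes the slot of index i in the owner's current array, it writes the argument of o_{u_i}. ∎

## 4.4 Construction of the Linearization

We give each non-aborted call a *position*. The position of o_k is k. For i < N, define

π_i = max ( {u_i} ∪ { k : o_k = r_j or o_k ≺ r_j for some j ≤ i } ).

The sequence π_i is nondecreasing. A successful steal r_i has position π_i.

An *empty steal* is a steal that returns EMPTY. For an empty steal e, let τ(e) be the value read at S1. Its position pos(e) is the largest k such that o_k contains w(e), or o_k = r_j for some j < τ(e).

We order the calls by position. At position k, we put o_k first, then the successful steals r_i by increasing i, and then the empty steals in any order that extends ≺.

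**Lemma 4.4.**

1. *If π_i = k, then t_k ≤ i.*
2. *Let o_k be a slow pop and 0 ≤ i < B_k. Then π_i = k if r_i = o_k, and π_i < k otherwise.*
3. *Let e be an empty steal with position k. Then B_k ≤ N, and π_i ≤ k whenever 0 ≤ i < B_k.*
4. *If e is an empty steal, r_i is a steal and e ≺ r_i, then pos(e) < u_i.*

*Proof.* (1) For each term k in the definition of π_i, the first read of `top` in o_k happens before some c_j with j ≤ i. For k = u_i this is Lemma 4.2. Now apply (Top).

(2) The pop is r_i or contains a read greater than i. So t_l > i for all l > k, and (1) gives π_i ≤ k. If r_i = o_k, equality holds by definition.

Otherwise, k is not a term of the maximum, for three reasons:

- k ≠ u_i, because o_k is a pop.
- o_k is not r_j for j ≤ i, because it can only be r_j for j = B_k − 1 ≥ i.
- o_k ≺ r_j with j ≤ i contradicts (Slow) and (Top).

(3) If o_k is a slow pop, use (2). Otherwise o_k contains w(e), which has value B_k. Hence B_k ≤ τ(e) ≤ N. Fix i < B_k, so that i < τ(e). We bound each term of π_i.

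- If u_i > k, then B falls from above i to i after o_k. A fast pop of index i therefore follows o_k. It reads less than τ(e), contradicting (Arbitrate).
- If o_l = r_j with j ≤ i, then l ≤ k by the definition of pos(e). This also bounds the calls preceding such a pop.
- If o_l ≺ r_j for a steal r_j with j ≤ i, then (Relay) shows that o_l happens before S2(e). Since o_l writes to `bot`, coherence gives l ≤ k.

(4) Suppose that k = pos(e) ≥ u_i. Then B_k > i, and (Top) gives τ(e) ≤ i. If o_k were r_j with j < τ(e), we would have B_k = j+1 ≤ i. So o_k contains w(e).

The value of w(e) is at most τ(e) ≤ i < B_k. This forces o_k to be a slow pop of index i, with w(e) = O1(o_k). By (Slow), o_k contains a read of `top` greater than i. By coherence, w(r_i) lies in some o_m with m ≥ k.

If any of o_{k+1}, …, o_m were a push, (Publish) would make that read happen before c_i, contradicting (Top). So they are all pops, and they all read more than i. Inductively, they are all slow pops of index i. Since w(r_i) has value greater than i, it is the restoring store of such a pop. This contradicts (Restore). ∎

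**Lemma 4.5.** *The order contains ≺.*

*Proof.* Below, r_i and r_j are steals, and e and e′ are empty steals.

- **o_k ≺ o_l.** Then k < l.
- **o_k ≺ r_i.** Then k ≤ π_i by definition.
- **o_k ≺ e.** By coherence, w(e) lies in o_k or later, so k ≤ pos(e).
- **r_i ≺ o_k.** By (Top), t_l > i for all l ≥ k. Lemma 4.4(1) gives π_i < k.
- **r_i ≺ r_j.** By (Top), i < j, so π_i ≤ π_j.
- **r_i ≺ e.** By coherence, w(e) is w(r_i) or later. Lemma 4.2 gives pos(e) ≥ u_i and hence B_{pos(e)} > i. Lemma 4.4(3) gives π_i ≤ pos(e).
- **e ≺ o_k.** By coherence, no o_l with l ≥ k contains w(e), or contains c_j for j < τ(e). So pos(e) < k.
- **e ≺ r_i.** Lemma 4.4(4) gives pos(e) < u_i ≤ π_i.
- **e ≺ e′.** Coherence gives τ(e) ≤ τ(e′) and makes w(e′) no earlier than w(e). So pos(e) ≤ pos(e′).

In each case that allows equal positions, the tie is broken in the required direction. ∎

**Lemma 4.6.** *The order is a run of a sequential deque.*

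*Proof.* Every r_i has position π_i, by definition or by Lemma 4.4(2). The calls r₀, r₁, … appear in this order. Indeed, if r_{i+1} is a pop then π_i < π_{i+1} by Lemma 4.4(2), and if it is a steal then the tie rule applies.

Consider a prefix that contains exactly o₁, …, o_k and r₀, …, r_{T−1} among the calls of these two kinds. We have T ≤ B_k. For T > 0, this follows from u_{T−1} ≤ π_{T−1} ≤ k. For T = 0, it holds because fast pops have positive index.

We show by induction that after this prefix the sequential deque holds, for i = T, …, B_k − 1 in order, the element of the last push of index i in the prefix. Consider the next call.

- **A push** appends its element.
- **A fast pop o_k** has index B_k ≥ T. That index is present and is the bottom one. By Lemma 4.3, the pop returns its element.
- **A successful steal r_i** at position k finds T = i. As u_i ≤ k, index i is present and holds the element of o_{u_i}. By Lemma 4.3, the steal returns it.
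- **A slow pop o_k** is preceded by every other r_i with i < B_k, by Lemma 4.4(2). If it returns EMPTY, it therefore finds T = B_k. Otherwise it finds T = B_k − 1 and, by Lemma 4.3, returns the only element.
- **An empty steal** at position k is preceded by every r_i with i < B_k, by Lemma 4.4(3). It finds T = B_k. ∎

This proves linearizability. In the run, a steal r_i removes the element of o_{u_i}, so synchronization follows from Lemma 4.2 and (Publish).

## 4.5 Proofs of the Rules

Either alternative of (A2) implies both acq(S1,S2) and rel(S1,S5).

**(Relay).** We have c_i rf⁺ S1(x). Apply (Pass) with these two facts.

**(Array).** Apply (Pass) with rel(G1,G2) and acq(S3,S4).

**(Slot).** If t_k > i, there is a cycle

S4(r_i) sb c_i rf⁺ P1(o_k) sb P2(o_k) rf S4(r_i).

This contradicts (Cycle). In C20, the two alternatives of (A5) apply that rule from the two possible starting points.

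**(Restore).** Suppose that w(r_i) is the restoring store of a pop of index i. That pop reads more than i at an event z. Here z is O2 if the store is O3, and z is the failing O4 if the store is O5. There is a cycle

S2(r_i) sb c_i rf⁺ z sb w(r_i) rf S2(r_i).

This contradicts (Cycle). In C20 we use (A6) or (A7), noting that acq(S2,S3) implies acq(S2,S5).

**(Publish).** Let w = w(r_i). Since acq(S2,S3) holds, it suffices to find a source of w that is sb-after the events in question. In RC11, rel(P2,P3) gives a source of P3(q) after P2(q). With long release sequences, this is also a source of w. For the other two models there are three cases.

- *w is a P3.* Use rel(P2,P3) in the push containing w.
- *w is an O1.* Condition (A4) gives a source in q or later, which proves the first claim. Suppose that q has index i. Since w has value at least i+1, the value of B is at least i+2 just before the pop containing w. So another push lies between q and w. The first claim, applied to that push, proves the second.
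- *w is the restoring store of a pop p of index j ≥ i.* If fence(O1,O2) holds, that fence in p is the source we need. Otherwise (A1) makes O2(p) acquire and c_i release. By (Restore), j > i, so c_i rf⁺ O2(p). Then S2(r_i) hb w, contradicting coherence.

**(Arbitrate).** Let S1(x) read from c_j, so that O2(p) rb c_j. Suppose that w(x) is earlier than O1(p), so that S2(x) rb O1(p).

If r_j is a pop, it follows p by (Top). Then rel(O1,O4), acq(S1,S2) and (Pass) give O1(p) hb S2(x), contradicting coherence.

So r_j is a steal. Let f be an sc fence between O1(p) and O2(p), and let g be one between S1(x) and S2(x), whenever they exist. By (A1) and (A2), each case yields a psc cycle.

| Fences | Cycle |
|---|---|
| f and g | f → g → f |
| f only | f → c_j → S1(x) → S2(x) → f |
| g only | O1(p) → O2(p) → g → O1(p) |
| neither | O1(p) → O2(p) → c_j → S1(x) → S2(x) → O1(p) |

In the first row, we use f sb O2(p) eco S1(x) sb g and g sb S2(x) rb O1(p) sb f. In the third, c_j is release, so O2(p) rb c_j sw g. The edge c_j → S1(x) is in hb₌, since both events are sc. The remaining edges come from sb and the two rb edges. ∎

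This completes the proof of sufficiency.

# 5. Necessity of the Conditions

For each condition, we take an arbitrary annotation that violates it and construct an incorrect execution. We assume nothing else about the annotation.

The pushed values are distinct values v₁ and v₂, both different from ⊥. The initial array has length 2 unless stated otherwise. The owner resizes only when the array is full.

## 5.1 Executions with One Anticipating Load

Interleave two threads in a total order <, and let mo follow <. Let every read read from the last preceding write to its location, with one exception. A single atomic load r *anticipates* a later atomic write w of the other thread, meaning that it reads from w. The *window* consists of the events from r to w inclusive.

**Lemma 5.1.** *Suppose that*

1. *every access in the window to the location of r, other than r, belongs to the thread of w; and*
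2. *no sw edge between the two threads has both ends in the window.*

*Then coherence, atomicity and SC hold. If rf edges between the threads go in only one direction, then sb ∪ rf is also acyclic.*

*Proof.* Atomicity and the last claim are immediate. All sb, mo, rb and rf edges go forward in <, except (w,r).

Suppose that x sw y with y ≤ x. This edge must use (w,r). So x is a source of some w′ with w′ rf\* w, and y is a target of r. Then r ≤ y ≤ x ≤ w′ ≤ w. By (1), w′ and x belong to the thread of w, which contradicts (2).

Hence hb is contained in <. Applying (2) again, hb-related events of the window belong to the same thread.

If an eco path continues after (w,r), its next step is an rb edge to a write mo-after w. These two steps can be replaced by one mo edge. So every eco pair that does not go forward has the form (a,r), with a in the window and, by (1), in the thread of w. A coherence violation would require r hb a, which we have excluded.

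The psc edges built from hb, mo and rb go forward. Any other edge from F to F′ with F′ ≤ F must have F hb a eco r hb F′. Then r < F′ ≤ F < a ≤ w. So both fences lie in the window, F is sb-before w, and F′ is sb-after r. This gives F sw F′, contradicting (2). Thus psc is contained in <. ∎

Below, a thread that runs *up to* X executes everything before X, including fences. A thread that runs *through* X stops immediately after X. At the end, all calls finish. Hypothesis (1) is evident in each schedule, so we check only (2).

## 5.2 Conditions (A3) and (A4)

In these executions the owner reads nothing from the stealer, so sb ∪ rf is acyclic and no sw edge goes from the stealer to the owner.

**rel(P2,P3) fails.** The owner runs push(v₁) up to P2. The stealer runs a whole steal whose S2 anticipates P3. The only rf edge between the threads is (P3,S2), and P3 has no source in the window. The steal returns ⊥.

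**acq(S2,S3) fails.** Use initial length 1.

1. The owner runs push(v₁), and then push(v₂) through P1.
2. The stealer steals v₁. It runs a second steal through S3, with S2 anticipating the second P3.
3. The owner resizes and finishes.

The stealer's part of the window runs from S2 to S3. It contains no acquire fence, S2 is not acquire, and S3 reads the initial write. So no sw edge ends there. The second steal reads the old array and returns v₁ again.

**rel(O1,O4) fails.**

1. The owner pushes v₁ and v₂, and runs a pop up to O1.
2. The stealer runs up to S5, with S1 anticipating the O4 of a second pop. It reads top = 1, bot = 2 and the element v₂.
3. The owner completes both pops, obtaining v₂ and v₁.

The owner's part of the window runs from the first O1 to O4. It contains no release fence, and the only write in it that the stealer reads is O4, which is not release. The stealer's CAS succeeds, so v₂ is returned twice.

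**rel(G1,G2) or acq(S3,S4) fails.** Use initial length 1. The owner runs push(v₁), the stealer runs through S2, the owner runs push(v₂) with a resize, and the stealer finishes.

This is an ordinary interleaving, so it is consistent. The steal reads the new array. An hb path from G1 to S4 would need an sw edge through (G2,S3) that starts after G1 and ends before S4. Such an edge requires both predicates, so safety fails.

**(A4) fails, in RC20 or C20.** The stealer runs up to S5, with S2 anticipating an O1. The owner then runs push(v₁), push(v₂) and a pop, whose O1 writes 1.

The only rf edge between the threads is (O1,S2). Without long release sequences, O1 has no source. The stealer's CAS succeeds, and it returns ⊥.

## 5.3 Conditions (A5), (A6) and (A7)

These executions are for C20.

**(A5) fails.** Use initial length 1.

1. The owner runs push(v₁), and then push(v₂) up to P1.
2. The stealer runs through S5, with S4 anticipating the second P2.
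3. The owner reads top = 1, does not resize, and writes v₂ into the same slot.

The window consists of the stealer's events from S4 to S5 and the owner's from P1 to P2. An sw edge between the threads inside it must use (P2,S4) or (S5,P1). These require the first and the second alternative of (A5), respectively. The only removal is a steal returning v₂, which is not linearizable.

**(A6) fails.**

1. The owner runs push(v₁), sets a client flag with a release store, and runs a pop up to O2. Now bot = 0.
2. The stealer reads the flag with an acquire load and runs a steal, which returns EMPTY.
3. It runs a second steal through S5, with S2 anticipating O3.
4. The owner reads top = 1, executes O3 and returns EMPTY.

The window consists of the stealer's events from S2 to S5 and the owner's from O2 to O3. Inside it, an sw edge through (O3,S2) requires rel(O2,O3). One through (S5,O2) requires rel(S2,S5) and acq(O2,O3). Both are excluded.

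The second steal returns v₁, and

push(v₁) ≺ (steal returning EMPTY) ≺ (steal returning v₁).

No sequential run has this order.

**(A7) fails.** Use the same execution, except that the owner first runs up to O4 and S2 anticipates O5. The owner's CAS fails. The argument is unchanged, with O4 and O5 in place of O2 and O3.

## 5.4 Conditions (A1) and (A2)

The owner pushes v₁ and v₂. It then runs a pop that reads top = 0 and returns v₂. A first stealer reads top = 0 and bot = 2, performs c₀, and returns v₁. A second stealer reads top = 1 and bot = 2, performs c₁, and returns v₂. This execution is not linearizable. We show that it is consistent in all three models unless both (A1) and (A2) hold.

In this subsection, S1 and S2 denote the second stealer's events. Let Z consist of the owner's events from O1 to O2, the update c₀, and the second stealer's events from S1 to S2. These form the cycle

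O1 sb O2 rb c₀ rf S1 sb S2 rb O1.

List the two pushes first, then each thread's remaining events before Z, then Z, and then the rest. Every edge of sb ∪ rf ∪ mo ∪ rb that is not within Z goes forward in this list. So every cycle of that relation stays in Z and uses both displayed rb edges.

These two edges concern different locations. Hence coherence holds and sb ∪ rf is acyclic. Atomicity is clear.

Suppose that psc has a cycle. Each psc edge expands to a path in sb ∪ rf ∪ mo ∪ rb, and all these paths stay in Z. One psc edge E contains the step O2 rb c₀. Another, E′, contains the step S2 rb O1.

*Suppose that fence(O1,O2) fails.* The edge E′ ends at O1 or at an sc fence in the owner's part of Z, so O1 is sc. Likewise E must start at O2, so O2 is sc.

As E starts at an access, it arises from the first case of the definition of psc. It ends at c₀, or at a fence that c₀ happens before. In the first case c₀ is sc. In the second, c₀ starts an sw edge, since it has no sb-successor in Z. Either way c₀ is release. So (A1) holds.

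*Suppose that fence(S1,S2) fails.* The second stealer's part of Z has no sc fence. So E′ starts at S2 and E ends at c₀, and both of these events are sc.

The next psc edge begins with an scb step from c₀. Since c₀ has no sb-successor in Z, that step stays on the same location and goes to S1. There is no sc fence at which the edge could end instead, so S1 is sc. Hence (A2) holds.

This completes the proof of Theorem 4.1. ∎

# 6. Verification of Concrete Annotations

The first two corollaries are read directly from the conditions. Unmentioned accesses are relaxed.

**Corollary 6.1 (two fences).** *Suppose that the only fences are an sc fence between O1 and O2 and an sc fence between S1 and S2.*

- *In RC11 there is a unique weakest correct annotation. It makes P3 and G2 release, and S2 and S3 acquire. Every access to `top`, including both CASes, is relaxed.*
- *In RC20 the unique weakest one also makes O1 release.*
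- *In C20 there are exactly eight minimal ones. Each extends the RC20 annotation by one entry from every row below, and makes S5 release if it uses the right column at least once.*

| Condition | Left | Right |
|---|---|---|
| (A5) | P2 release and S4 acquire | P1 acquire |
| (A6) | O3 release | O2 acquire |
| (A7) | O5 release | O4 acquire on failure |

**Corollary 6.2 (no fences).** *Without fences, RC11 and RC20 have the same unique weakest correct annotation. It makes O1, O2, S1, S2 and S5 sc, makes P3, G2 and O4 release, and makes S3 acquire. In C20 there are exactly four minimal ones, obtained by adding one entry from each of the rows (A5) and (A7).*

Finally, consider the C11 annotation of Lê et al. [12], with the array pointer published by release and acquire to remove the bug found in [14]. We quote it from memory, and the corollary concerns it as listed here:

- the two sc fences of Corollary 6.1, and a release fence between P2 and P3;
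- P1, S1, S2 and S3 acquire, and G2 release;
- both CASes sc on success and relaxed on failure.

**Corollary 6.3.** *This annotation is correct in RC11 and RC20, but is not linearizable in C20. It becomes correct in C20 if O3 and O5 are made release. Even without that change, its C20 executions are safe, and they are linearizable once the empty steals are disregarded.*

*Proof.* The annotation satisfies (A1)–(A5) and violates (A6) and (A7). The change restores both.

For the last claim, (A6) and (A7) are used only to prove (Restore). When fence(O1,O2) holds, (Restore) is used only in Lemma 4.4(4). That statement is needed only for the case e ≺ r_i of Lemma 4.5. ∎

So this version never loses or duplicates a task, but in C20 a steal can report EMPTY incorrectly. The counterexample for (A7) involves no thin-air value, since O5 stores the same value whatever O4 returns. We do not claim that it is observable on current hardware.

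# 7. Conclusion

## 7.1 Summary

We have determined all correct annotations of the resizable Chase-Lev deque in three C/C++ memory models. The sufficiency proof also covers SC executions: take hb to be the interleaving order, and the six rules hold directly.

## 7.2 Related Work

Linearizability is due to Herlihy and Wing [8]. Our specification, with happens-before in place of real time and with synchronization between matching calls, follows the style of Raad et al. [18], Compass [7] and Park et al. [17].

Model checkers have been applied to the deque with bounded clients [10, 14], and Colvin and Smith [6] found an error in its ARM version. Tools such as AutoMO [16], VSync [15] and FenSying [19] search for memory orders or fences that suffice for given programs or tests. Theorem 4.1 instead describes every solution, for every client.

Attiya et al. [2] proved that work-stealing algorithms cannot avoid both read-after-write ordering and atomic updates. Their result covers all algorithms. Ours concerns one algorithm and identifies exactly which orderings it needs.

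## 7.3 Future Work

Three limitations remain.

First, unlike [1, 5], our proof is not machine-checked. The six rules of Section 4.2 offer an interface for mechanizing it.

Second, arrays are never freed or reused here. Safe reclamation, which Choi [5] treats under SC, remains to be combined with our result.

Third, we use the SC axiom of [11]. The text of the C++20 standard is stronger, which is recorded as an unintended defect [20]. Sufficiency carries over to that text, because it requires every edge of the four cycles in Section 4.5. We do not claim necessity under the stronger wording, or for a particular processor.
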